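# Sharp rates, Edgeworth corrections and local limits in the non-central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate of convergence, and the leading correction term, in the Dobrushin–Major–Taqqu theorem for sums $\sum_{k\le n}G(X_k)$. Here $X$ belongs to a class of long-memory Gaussian sequences containing fractional Gaussian noise and FARIMA. The function $G$ is any square-integrable function, of any Hermite rank. The expansion always holds in Kolmogorov distance, and we give a necessary and sufficient condition for it to hold in total variation. We also prove lattice and non-lattice local limit theorems. For Hermite variations of fractional Brownian motion, the exact rate is the $2q$-th power of the Breton–Nourdin bound. The same method shows that Hermite processes of every order have entire finite-dimensional densities and jointly continuous local times.

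## 1. Introduction

### 1.1 Setting

Let $(X_k)$ be a centered stationary Gaussian sequence with
$$\rho(k)=E X_0X_k=\int_{-\pi}^{\pi}e^{ikx}f(x)\,dx,\qquad \rho(0)=1.$$
Fix an integer $q\ge1$ and $0<\alpha<1/q$. We assume throughout:

* **(A1)** $\rho(k)=\kappa k^{-\alpha}(1+O(k^{-\beta}))$ as $k\to\infty$, with $\kappa>0$ and $\beta>1-q\alpha$.
* **(A2)** $f(x)\asymp|x|^{\alpha-1}$ on $[-\pi,\pi]$.

Both hold for the increments of fractional Brownian motion with Hurst index $H>1-1/(2q)$, with $\alpha=2-2H$ and $\kappa=H(2H-1)$. They also hold for stationary invertible Gaussian FARIMA sequences with memory parameter $(1-\alpha)/2$.

Let $G$ be a real Borel function of Hermite rank $q$ with $EG(X_0)^2<\infty$, normalized so that $G=H_q+\sum_{j>q}c_jH_j$. Put $h=1-q\alpha/2$ and
$$S_n=\sum_{k=1}^nG(X_k),\qquad F_n=n^{-h}S_n,\qquad Z_n=n^{-h}\sum_{k=1}^nH_q(X_k),\qquad R_n=F_n-Z_n.$$
Dobrushin and Major [9] and Taqqu [20] proved that $F_n$ converges in law to a Hermite random variable $Z$. It is non-Gaussian when $q\ge2$.

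### 1.2 Previous results

For fractional Brownian motion and $G=H_q$, $q\ge2$, Breton and Nourdin [5] proved
$$d_{TV}(Z_n,Z)\le Cn^{1-\frac1{2q}-H}.\tag{1.1}$$
They couple $Z_n$ and $Z$ with $L^2$ error $O(n^{q-1/2-qH})$ and apply an inequality of Davydov and Martynova. See [4] for moving averages, and [19, 13] for general total variation inequalities for Gaussian polynomials.

For general $G$, Kolmogorov upper bounds were obtained by Anh, Leonenko and Olenko [1] for $q=2$, and with Vaskovych [2] for all $q$. Their setting is continuous-parameter random fields, with more general covariances than ours. Their argument turns an $L^2$ coupling error $\delta$ into a bound of order $\delta^{2/3}$ at best.

For Gaussian limits, optimal rates are known within a fixed chaos [18], and total variation bounds are known for weakly differentiable $G$ [16]. In the non-central case I know of no matching lower bound, Edgeworth correction or local limit theorem for general $G$.

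As for the limit, Hermite processes have absolutely continuous finite-dimensional laws [14], and Moldavskaya [15] proved that the densities are Schwartz functions. Joint continuity of the local time is classical for $q=1$. For $q=2$ it is due to Kerchev, Nourdin, Saksman and Viitasaari [12].

### 1.3 New results

With $\min\emptyset=\infty$, define
$$m=\min\{j>q:c_j\ne0\},\qquad \ell=\min\{j>q:\ c_j\neq0,\text{ and $q$ is odd or $j$ is even}\}.$$
Put $\varepsilon_n=n^{q\alpha-1}$ and
$$a_n=n^{-(\ell-q)\alpha/2},\qquad 
w_n=\begin{cases}n^{-(m-q)\alpha}&m\alpha<1,\\ \varepsilon_n\log (n+1)&m\alpha=1,\\ \varepsilon_n&m\alpha>1,\end{cases}
\qquad r_n=a_n+w_n.$$
If $\ell=\infty$, then $a_n=0$ and all terms containing $a_n$ are omitted. Let
$$v_n=ER_n^2,\qquad d_n=EZ_n^2-EZ^2,$$
so that $v_n+d_n=\operatorname{Var}F_n-\operatorname{Var}Z$. When $m\alpha>1$, the following limit exists by Lemma 2.1:
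$$\tau=\lim_{L\to\infty}\Big(\sum_{|k|\le L}E[G(X_0)G(X_k)]-\frac{2\,q!\,\kappa^q}{1-q\alpha}L^{1-q\alpha}\Big).$$
Call $G$ *exceptional* if $m\alpha>1$, $\tau=0$ and $a_n=o(\varepsilon_n)$.

Let $p$ be the density of $Z$. Section 4 defines explicit Schwartz functions $p_1,p_2$, with $p_2=p$ when $m\alpha\ge1$. The correction term is
$$\Psi_n=-c_\ell\,a_n\,p_1+\tfrac12\big(v_n\,p_2'+d_n\,p'\big).$$

**Theorem 1 (Kolmogorov distance).** We have
$$\sup_x\big|P(F_n\le x)-P(Z\le x)-\Psi_n(x)\big|=o(r_n).$$
Moreover, for large $n$,
$$\|\Psi_n\|_\infty\asymp\|\Psi_n'\|_1\asymp a_n+|\operatorname{Var}F_n-\operatorname{Var}Z|.\tag{1.2}$$
Consequently $d_K(F_n,Z)\asymp r_n$, unless $G$ is exceptional, in which case $d_K(F_n,Z)=o(r_n)$.

Some exception is unavoidable: for fractional Gaussian noise and $G=H_1$, the distance is zero.

Let $\mu$ be the law of $G(X_0)$. We also write $\|\cdot\|_1$ for the total variation norm of a signed measure, so that $d_{TV}$ is half the norm of the difference of the laws.

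**Theorem 2 (total variation).** If every convolution power of $\mu$ is singular, then $d_{TV}(F_n,Z)=1$ for all $n$. Otherwise
$$\big\|\mathcal L(F_n)-(p+\Psi_n')\,dx\big\|_1=o(r_n),$$
and $d_{TV}(F_n,Z)\asymp r_n$ unless $G$ is exceptional.

**Corollary.** For the increments of fractional Brownian motion, with $q\ge2$ and $H>1-1/(2q)$, the constant $\tau$ associated with $G=H_q$ is strictly negative, and
$$d_{TV}(Z_n,Z)\sim\frac{|\tau|}4\|p''\|_1\,n^{2q-1-2qH},\qquad d_K(Z_n,Z)\sim\frac{|\tau|}2\|p'\|_\infty\,n^{2q-1-2qH}.$$

This rate is the $2q$-th power of (1.1). It is also the square of the $L^2$ coupling rate in [5].

**Theorem 3 (local limits).**

(a) If $\mu$ is carried by $x_0+d_0\mathbb Z$ with maximal span $d_0$, then
$$\sup_{x\in nx_0+d_0\mathbb Z}\Big|\frac{n^h}{d_0}P(S_n=x)-(p+\Psi_n')(n^{-h}x)\Big|=o(r_n).$$

(b) If $\mu$ is non-lattice, then for every bounded interval $I$,
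$$\sup_{x\in\mathbb R}\big|n^hP(S_n\in x+I)-|I|\,p(n^{-h}x)\big|\to0.$$

For example, take the centered number of $k\le n$ with $|X_k|>u$, where $u>0$, $u\ne\sqrt3$. Here $q=2$ and $m=\ell=4$, so $r_n\asymp n^{-\min(\alpha,1-2\alpha)}$. The rate changes at $\alpha=1/3$, although the $H_4$ component becomes asymptotically Gaussian already at $\alpha=1/4$.

**Theorem 4 (Hermite processes).** Let $(Z(t))_{t\ge0}$ be a Hermite process of any order $q$ and self-similarity index $h\in(1/2,1)$. There is $c>0$ such that, for all $k$, all $0=t_0<\dots<t_k$ and all $u\in\mathbb R^k$,
$$\Big|E\exp\Big(i\sum_{j=1}^ku_j\big(Z(t_j)-Z(t_{j-1})\big)\Big)\Big|\le4^k\exp\Big(-c\sum_{j=1}^k(t_j-t_{j-1})|u_j|^{1/h}\Big).\tag{1.3}$$
The density of $(Z(t_1),\dots,Z(t_k))$ extends to an entire function on $\mathbb C^k$ and is bounded on $\mathbb R^k$ by $C^k\prod_j(t_j-t_{j-1})^{-h}$. The process has a jointly continuous local time.

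### 1.4 Method

Long memory allows us to extract from $X$ independent Gaussian shifts of size $b^{-\alpha/2}$, one on each of many disjoint blocks of length $b$. Given the rest of $X$, the block sums are independent. Each is close to a polynomial of degree $q$ in its shift, with a *deterministic* leading coefficient. We match $b$ to the frequency of the test function, so that each typical block contributes a factor $1/2$. This provides smoothing without differentiating $G$.

Conditioning along Gaussian directions is in the spirit of the stratification method [8]. We also use van der Corput's argument, Gaussian interpolation, and the splitting of measures familiar from the work of Doeblin and Prokhorov.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. They may depend on the law of $X$ and on $G$. We use the standard facts on Wiener chaos in [17]: the product and diagram formulas, hypercontractivity, integration by parts and the fourth moment theorem. Our Fourier convention is $\hat g(t)=\int e^{itx}g(x)dx$. Decreasing $\beta$, we assume
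$$1-q\alpha<\beta<1-(q-1)\alpha.$$

For $s,s'\in(0,1]$ put
$$\xi_n(s)=n^{\alpha/2}X_{\lceil ns\rceil},\qquad K_n(s,s')=E\xi_n(s)\xi_n(s'),\qquad K(s,s')=\kappa|s-s'|^{-\alpha}.$$
By (A1),
$$|K_n|\le CK,\qquad |K_n-K|\le CK\min\{1,(n|s-s'|)^{-\beta}\}.\tag{2.1}$$
Let $k_x(s)=|s|^{-x}1_{|s|\le1}$. For $x,y\in[0,1)$, Young's inequality gives
$$k_x*k_y\in L^2\ \text{ if }x+y<\tfrac32,\qquad k_x*k_y*k_x\text{ is bounded if }2x+y<2.\tag{2.2}$$

For a centered Gaussian variable $\xi$ of variance $\sigma^2$, write ${:}\xi^j{:}=\sigma^jH_j(\xi/\sigma)$. Let $\zeta_s(y)=c(s-y)_+^{-(1+\alpha)/2}$, with $c$ chosen so that $\int\zeta_s\zeta_{s'}=K(s,s')$. If $0\le j<1/\alpha$ and $\iint|g(s)g(s')|K^j<\infty$, define
$$J_{n,j}(g)=\int_0^1g(s)\,{:}\xi_n(s)^j{:}\,ds,\qquad J_j(g)=I_j\Big(\int_0^1g(s)\zeta_s^{\otimes j}ds\Big).$$
All the multiple integrals $I_j$ refer to the same Brownian motion. Thus $Z_n=J_{n,q}(1)$, $Z=J_q(1)$, and $Z(t)=J_q(1_{[0,t]})$ is a Hermite process.

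The multivariate Dobrushin–Major–Taqqu theorem [9, 20, 3] states that, for finitely many step functions $g_i$,
$$(J_{n,j_i}(g_i))_i\longrightarrow(J_{j_i}(g_i))_i\quad\text{in law}.\tag{2.3}$$
The second moments of $J_{n,j}(g)$ and $J_j(g)$ are at most $C\iint|g(s)g(s')|K^j$. By truncation and approximation, (2.3) therefore holds for all the weights allowed above. By hypercontractivity, all moments converge as well.

For $j\ge m$ and any interval $B\subset\{1,\dots,n\}$,
$$E\Big(n^{-h}\sum_{k\in B}H_j(X_k)\Big)^2\le j!\,\varepsilon_n\sum_{|k|<n}|\rho(k)|^m\le C\,j!\,w_n.\tag{2.4}$$
Since $\sum j!c_j^2<\infty$, this gives $v_n\le Cw_n$.

**Lemma 2.1.** We have $d_n=O(\varepsilon_n)$. If $m\alpha\le1$, then $v_n\asymp w_n$ and $d_n=o(v_n)$. If $m\alpha>1$, then $\tau$ exists and $v_n+d_n=(\tau+o(1))\varepsilon_n$.

*Proof.* Put
$$\delta_k=\rho(k)^q-\kappa^q\int_0^1\!\!\int_0^1|k+x-y|^{-q\alpha}dx\,dy.\tag{2.5}$$
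Then $\delta_k=O(|k|^{-q\alpha-\beta})$ is summable, and
$$\frac{d_n}{\varepsilon_n}=q!\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\delta_k\longrightarrow q!\sum_k\delta_k.$$
Similarly,
$$\frac{v_n}{\varepsilon_n}=\sum_{j\ge m}j!c_j^2\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\rho(k)^j,$$
and each inner sum is nonnegative. If $m\alpha\le1$, the term $j=m$ gives $v_n\ge cw_n$ for large $n$. If $m\alpha>1$, the expression converges by dominated convergence. Finally, the sum over $|k|\le L$ of the double integrals in (2.5) is $2L^{1-q\alpha}/(1-q\alpha)+o(1)$. This identifies the sum of the two limits as $\tau$. ∎

## 3. Splitting the Gaussian sequence

Let $\Sigma$ be the covariance matrix of $(X_1,\dots,X_n)$. For finitely supported real $a$, write $\|a\|_\Sigma^2=\operatorname{Var}\sum a_kX_k$. A *block* is an interval of integers.

**Lemma 3.1.**

(a) There is $\theta>0$ such that, for all $n$ and all disjoint blocks $B_i\subset\{1,\dots,n\}$,
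$$\Sigma\succeq2\theta^2\sum_i|B_i|^{-\alpha}1_{B_i}1_{B_i}^{\mathsf T}.$$

(b) If $B_1,\dots,B_N$ are consecutive blocks of equal length and $a_i$ is supported in $B_i$, then
$$\Big\|\sum_ia_i\Big\|_\Sigma^2\le CN^{1-\alpha}\sum_i\|a_i\|_\Sigma^2.$$

*Proof.* For real $u\in\ell^2(\mathbb Z)$ let
$$\mathcal D(u)=\sum_{k\ne l}(u_k-u_l)^2|k-l|^{\alpha-2}.$$
On $[-\pi,\pi]$ we have $\sum_{j\neq0}|1-e^{ijx}|^2|j|^{\alpha-2}\asymp|x|^{1-\alpha}$. Parseval's identity and (A2) thus give $\mathcal D(u)\asymp\int|\hat u|^2/f$. Also $\|a\|_\Sigma^2=\int|\hat a|^2f$. Hence
$$\|a\|_\Sigma\asymp\sup\{\langle a,u\rangle:\mathcal D(u)\le1\}.\tag{3.1}$$
One direction is Cauchy–Schwarz. For the other, take $\hat u$ proportional to $\hat a\min(f,A)$ and let $A\to\infty$.

(a) Let $u=\sum_ix_i|B_i|^{-\alpha/2}1_{B_i}$. Pairs inside one block do not contribute to $\mathcal D(u)$, so
$$\mathcal D(u)\le4\sum_ix_i^2|B_i|^{-\alpha}\sum_{k\in B_i,\ l\notin B_i}|k-l|^{\alpha-2}\le C\sum_ix_i^2.$$
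By (3.1), $\sum_ix_i|B_i|^{-\alpha/2}\langle a,1_{B_i}\rangle\le C|x|\,\|a\|_\Sigma$. Take the supremum over unit vectors $x$.

(b) Let $b$ be the common length and $\omega_i(k)=(1-\operatorname{dist}(k,B_i)/b)_+$. Each integer lies in the support of at most three $\omega_i$. The union $I$ of the supports is a block of length at most $3Nb$.

A pair contributes to $\mathcal D(\omega_iu)$ only if one of its members, say $k$, lies in the support of $\omega_i$. For such a pair write
$$\omega_i(k)u_k-\omega_i(l)u_l=\omega_i(l)(u_k-u_l)+(\omega_i(k)-\omega_i(l))u_k.$$
Since $\sum_{j\ne0}\min(1,|j|/b)^2|j|^{\alpha-2}\le Cb^{\alpha-1}$, we obtain
$$\sum_i\mathcal D(\omega_iu)\le C\mathcal D(u)+Cb^{\alpha-1}|u1_I|^2.$$
For $a=u1_I$, (3.1) gives $|a|^2=\langle a,u\rangle\le C\|a\|_\Sigma\mathcal D(u)^{1/2}$. Moreover,
$$\|a\|_\Sigma^2\le|a|^2\sum_{|k|\le|I|}|\rho(k)|\le C(Nb)^{1-\alpha}|a|^2.$$
Hence $|u1_I|^2\le C(Nb)^{1-\alpha}\mathcal D(u)$, and so $\sum_i\mathcal D(\omega_iu)\le CN^{1-\alpha}\mathcal D(u)$. Finally,
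$$\Big\langle\sum_ia_i,u\Big\rangle=\sum_i\langle a_i,\omega_iu\rangle\le C\Big(\sum_i\|a_i\|_\Sigma^2\Big)^{1/2}\big(N^{1-\alpha}\mathcal D(u)\big)^{1/2}.$$
Apply (3.1) once more. ∎

By (a), for any disjoint blocks we may realize $X=(X_1,\dots,X_n)$ as
$$X=X'+\theta\sum_i|B_i|^{-\alpha/2}\eta_i1_{B_i},\qquad \tfrac12\Sigma\preceq\operatorname{Cov}X'\preceq\Sigma.\tag{3.2}$$
Here the $\eta_i$ are independent standard Gaussians, independent of the centered Gaussian vector $X'$.

**Lemma 3.2.** There is $c_0>0$ with the following property. Let $X'$ be centered Gaussian with $\frac12\Sigma\preceq\operatorname{Cov}X'\preceq\Sigma$. Let $B_1,\dots,B_N$ be consecutive blocks of equal length. Suppose that each event $E_i$ depends only on $X'|_{B_i}$ and has probability at most $\epsilon\in(0,1/4]$. Then
$$P(\text{at least $N/2$ of the $E_i$ occur})\le(4\epsilon)^{c_0N^\alpha}.$$

*Proof.* We use the Gaussian Hölder inequality of [7, Theorem 1(i)]. It states that if $(Y_1,\dots,Y_N)$ are centered jointly Gaussian vectors with joint covariance at most $\lambda\operatorname{diag}(\operatorname{Cov}Y_i)$, then $E\prod g_i(Y_i)\le\prod\|g_i(Y_i)\|_\lambda$ for all measurable $g_i\ge0$.

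By Lemma 3.1(b), this applies to $Y_i=X'|_{B_i}$ with $\lambda=CN^{1-\alpha}$. Take $g_i=\epsilon^{-1/\lambda}$ on $E_i$ and $g_i=1$ elsewhere. Then $Eg_i^\lambda\le2$. Markov's inequality bounds the probability by $\epsilon^{N/(2\lambda)}2^{N/\lambda}=(4\epsilon)^{N/(2\lambda)}$. ∎

## 4. Smoothing at a given frequency

Let $\mathcal B_\Lambda$ be the space of bounded continuous $\phi:\mathbb R\to\mathbb C$ whose distributional Fourier transform is supported in $\{\Lambda/2\le|t|\le2\Lambda\}$. It contains $e^{\pm i\Lambda x}$. It is stable under differentiation and under convolution with finite measures.

Convolving with rescaled Schwartz functions gives Bernstein's inequalities: $\|\phi^{(k)}\|_\infty\le C_k\Lambda^k\|\phi\|_\infty$, and $\phi$ has a primitive bounded by $C\Lambda^{-1}\|\phi\|_\infty$.

**Lemma 4.1.** There is $M=M(q)>1$ with the following property. Let $\eta$ be standard Gaussian, $Q$ a real polynomial of degree $q$ with leading coefficient $a$, and $V$ a real Borel function. If $\Lambda|a|\ge M$ and $\Lambda E|V(\eta)|\le1/M$, then
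$$\big\|E\phi\big(\cdot+Q(\eta)+V(\eta)\big)\big\|_\infty\le\tfrac12\|\phi\|_\infty\qquad(\phi\in\mathcal B_\Lambda).$$

*Proof.* By scaling, assume $\Lambda=\|\phi\|_\infty=1$. Removing $V$ costs at most $C/M$. Translations can be absorbed into $Q$. It thus suffices to show that $E\phi(Q(\eta))\to0$ uniformly as $A=|a|^{1/2}\to\infty$.

For $q=1$ the set $\{|Q'|\le A\}$ is empty. For $q\ge2$ each of its points lies within $A^{-1/(q-1)}$ of a complex root of $Q'$, so its measure is at most $2qA^{-1/(q-1)}$.

Let $\gamma$ be the Gaussian density. Since $(\gamma/Q')'=-\gamma\,(yQ'+Q'')/Q'^2$, the complement of this set is a union of at most $C_q$ intervals on which $\gamma/Q'$ is monotone and bounded by $1/A$. Let $\Phi$ be a bounded primitive of $\phi$. On each interval write $\phi(Q)\gamma=(\Phi\circ Q)'\,\gamma/Q'$ and integrate by parts. The total is $O(1/A)$. ∎

The averaged function again lies in $\mathcal B_\Lambda$. So $N$ independent summands of this kind give a factor $2^{-N}$.

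**Choice of blocks.** Let $\Lambda_0=M\theta^{-q}$. For $1\le\Lambda\le\Lambda_0n^h$ put
$$b=\lceil n(\Lambda_0/\Lambda)^{1/h}\rceil,\qquad N=\lfloor n/b\rfloor,\qquad B_i=\{(i-1)b+1,\dots,ib\}\quad(1\le i\le N).$$
We allow $N=0$. Then
$$\Lambda_0\le\Lambda(b/n)^h\le2\Lambda_0,\qquad \tfrac12(\Lambda/\Lambda_0)^{1/h}-1\le N\le(\Lambda/\Lambda_0)^{1/h}.\tag{4.1}$$
Under (3.2), given $X'$, the sum $n^{-h}\sum_{k\in B_i}H_q(X_k)$ is a polynomial $Q_i(\eta_i)$ of degree $q$. Its leading coefficient is
$$\theta^q(b/n)^h\ge M/\Lambda.\tag{4.2}$$
Since $1/h>1$, any fixed powers of $N+1$ and $\Lambda$, multiplied by $2^{-N/2}$, are at most $Ce^{-c\Lambda}$.

We also need an interpolation. Let $n'$ be a multiple of $n$, and let $\tilde\xi_{n'}$ be a copy of $\xi_{n'}$ independent of $\xi_n$. For $u\in[0,1]$ set
$$\xi=\sqrt{1-u}\,\xi_n+\sqrt u\,\tilde\xi_{n'},\qquad U_u=\int_0^1{:}\xi(s)^q{:}\,ds.$$
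Thus $U_0=Z_n$, and $U_1$ has the law of $Z_{n'}$.

**Lemma 4.2.** Let $W$ be a polynomial of degree at most $d$ in the values of $\xi$. Let $V$ be a square-integrable function of a single value of $\xi$. For $1\le\Lambda\le\Lambda_0n^h$ and $\phi\in\mathcal B_\Lambda$,
$$|E[VW\phi(U_u)]|\le C_d\,e^{-c\Lambda}\|V\|_2\|W\|_2\|\phi\|_\infty.$$

*Proof.* Apply (3.2) to $\xi_n$ with blocks of length $b$, and to $\tilde\xi_{n'}$ with blocks of length $bn'/n$. Adding the two decompositions gives
$$\xi=\xi'+\theta(b/n)^{-\alpha/2}\sum_{i=1}^N\eta_i1_{((i-1)b/n,\,ib/n]},$$
where the $\eta_i$ are independent standard Gaussians, independent of $\xi'$. Given $\xi'$, the variable $U_u$ is a constant plus $\sum_iQ_i(\eta_i)$, with leading coefficients as in (4.2).

Given $\xi'$, expand $W=\sum_\nu W_\nu\,\mathsf h_\nu(\eta)$ in orthonormal product Hermite polynomials. There are at most $(N+1)^d$ terms. Each $V\mathsf h_\nu$ depends on at most $d+1$ of the $\eta_i$. Integrating first over the others and using Lemma 4.1,
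$$|E_\eta[V\mathsf h_\nu\phi(U_u)]|\le2^{d+1-N}(E_\eta |V|^2)^{1/2}\|\phi\|_\infty.$$
Also $\sum_\nu|W_\nu|\le(N+1)^{d/2}(E_\eta |W|^2)^{1/2}$. Conclude by Cauchy–Schwarz in $\xi'$ and (4.1). ∎

### The functions $p,p_1,p_2$

Let $\Theta$ be a polynomial in finitely many variables $J_j(g)$, of degree at most $d$ when each $J_j(g)$ is given degree $j$. Lemma 4.2 with $u=0$, together with (2.3), gives
$$|E[\Theta\phi(Z)]|\le C_de^{-c\Lambda}\|\Theta\|_2\|\phi\|_\infty\qquad(\Lambda\ge1,\ \phi\in\mathcal B_\Lambda).\tag{4.3}$$
Apply this to $\Theta Z^k$ and $\phi(x)=e^{itx}$. It follows that the signed measure $E[\Theta;Z\in dx]$ has a Schwartz density $p[\Theta]$. Each Schwartz seminorm of $p[\Theta]$ is $O(\|\Theta\|_2)$. We have $p=p[1]$, and we define
$$p_2=p[J_m(1)^2]\big/EJ_m(1)^2\quad\text{if }m\alpha<1,\qquad p_2=p\quad\text{if }m\alpha\ge1.$$

For $s\in(0,1]$ and $z\in\mathbb R$ put
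$$Z^{s,z}=\sum_{r=0}^q\binom qrz^rJ_{q-r}\big(K(s,\cdot)^r\big),\qquad Z_n^{s,z}=\sum_{r=0}^q\binom qrz^rJ_{n,q-r}\big(K_n(s,\cdot)^r\big).$$
Since $H_j'=jH_{j-1}$, the variable $Z_n^{s,z}$ is obtained from $Z_n$ by replacing $\xi_n$ with $\xi_n+zK_n(s,\cdot)$. By the chain rule,
$$\partial_z^j\psi(Z_n^{s,z})\big|_{z=0}=\sum_{k=1}^j\Theta^n_{j,k}(s)\,\psi^{(k)}(Z_n),\tag{4.4}$$
where $\Theta^n_{j,k}(s)$ is a fixed polynomial in the coefficients of $z\mapsto Z_n^{s,z}$. Define $\Theta_{j,k}(s)$ in the same way from $Z^{s,z}$.

By (2.1), (2.2) and $(q+r)\alpha<2$, these coefficients are bounded in $L^2$, uniformly in $n$ and $s$. By hypercontractivity, so are $\Theta^n_{j,k}(s)$ and $\Theta_{j,k}(s)$. By dominated convergence, $J_{n,q-r}(K_n(s,\cdot)^r-K(s,\cdot)^r)\to0$ in $L^2$. Hence (2.3) gives
$$(Z_n,\Theta^n_{j,k}(s))\longrightarrow(Z,\Theta_{j,k}(s))\quad\text{in law}.\tag{4.5}$$

If $\ell<\infty$, define the Schwartz function
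$$p_1=\sum_{k=1}^\ell(-1)^k\int_0^1p[\Theta_{\ell,k}(s)]^{(k)}\,ds.$$
For smooth $\psi$ whose derivatives grow at most polynomially, this means
$$\int\psi\,p_1=\int_0^1E\Big[\partial_z^\ell\psi(Z^{s,z})\big|_{z=0}\Big]ds.\tag{4.6}$$

**Lemma 4.3.** If $\ell<\infty$, then $\int xp_1=0$ and $p_1\not\equiv0$. In all cases (1.2) holds.

*Proof.* The polynomial $z\mapsto Z^{s,z}$ has degree $q<\ell$, so $\int xp_1=0$.

Next take $\psi(x)=x^\ell$ in (4.6). The derivative is a positive combination of products of multiple integrals with nonnegative kernels. Each product has nonnegative expectation, by the product formula. One of them is $J_{q-1}(K(s,\cdot))^\ell$, and we claim that its expectation is positive.

This is clear if $q=1$ or $\ell$ is even. Otherwise $q\ge3$ is odd, by the definition of $\ell$. The diagram formula then contains the cycle on $\ell$ vertices with $(q-1)/2$ edges between neighbours. Its value is positive because $K>0$. Thus $\int x^\ell p_1>0$.

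The functions $\Psi_n$ lie in a fixed finite-dimensional space of Schwartz functions. On this space $\|\Psi\|_\infty$ and $\|\Psi'\|_1$ are equivalent norms. Since $\int x^2\Psi_n'=v_n+d_n$, we get $|v_n+d_n|\le C\|\Psi_n\|_\infty$.

For large $n$ we also have $\|v_np_2'+d_np'\|_\infty\le C|v_n+d_n|$, because either $p_2=p$ or $d_n=o(v_n)$. This gives the upper bound in (1.2). Since $c_\ell p_1\not\equiv0$, the triangle inequality also gives $a_n\le C\|\Psi_n\|_\infty$, which completes the lower bound. ∎

## 5. The main estimate

Let $\mathcal E_n$ be the signed measure $\mathcal L(F_n)-(p+\Psi_n')\,dx$. Call a sequence $(\phi_n)$ of smooth functions *tame* if $\sup_n\|\phi_n^{(k)}\|_\infty<\infty$ for every $k\ge0$.

**Proposition 5.1.**

(a) For every tame sequence, $\mathcal E_n(\phi_n)=o(r_n)$.

(b) There is $s_0>0$ such that, for $1\le\Lambda\le s_0n^h$ and $\phi\in\mathcal B_\Lambda$ with $\|\phi\|_\infty\le1$,
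$$|\mathcal E_n(\phi)|\le Cr_ne^{-c\Lambda}+Cn^{-3}.$$

*Proof.* Write $E\phi(F_n)-E\phi(Z)=T_1+T_2+T_3$, where
$$T_1=E\phi(Z_n)-E\phi(Z),\qquad T_2=E[R_n\phi'(Z_n)],$$
$$T_3=E[\phi(F_n)-\phi(Z_n)-R_n\phi'(Z_n)].$$
These will be matched, in order, with the three terms of
$$\int\phi\,\Psi_n'=\frac{d_n}2\int\phi''p+c_\ell a_n\int\phi'p_1+\frac{v_n}2\int\phi''p_2.\tag{5.1}$$

For (b), the terms of (5.1) are $O(r_ne^{-c\Lambda})$ by (4.3), so it suffices to bound each $T_i$.

For (a), it suffices to argue along subsequences. By Arzelà–Ascoli we may then assume that $\phi_n$ converges locally uniformly with all its derivatives. If $(Z_n,\Theta_n)\to(Z,\Theta)$ in law and $\sup_n\|\Theta_n\|_2<\infty$, it follows that
$$E[\Theta_n\phi_n^{(k)}(Z_n)]-E[\Theta\phi_n^{(k)}(Z)]\to0.\tag{5.2}$$

**Step 1: the term $T_1$.** Use the interpolation $U_u$ of Section 4, and put $\Delta=K_{n'}-K_n$. The covariance of $\xi$ is $K_n+u\Delta$.

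Let $x_1,\dots,x_{n'}$ denote the values of $\xi$ on the cells of length $1/n'$. For a smooth function $\Phi$ of $u$ and these values, with polynomially bounded derivatives, Gaussian integration by parts gives
$$\frac d{du}E\Phi=E\mathcal A\Phi,\qquad \mathcal A=\partial_u+\frac12\sum_{k,l}\Delta_{kl}\partial_k\partial_l.$$
The polynomial $\sigma^qH_q(x/\sigma)$ is annihilated by $\partial_{\sigma^2}+\frac12\partial_x^2$, so $\mathcal AU_u=0$. Therefore
$$\frac d{du}E\phi(U_u)=\frac12E[W_u\phi''(U_u)],\tag{5.3}$$
where
$$W_u=q^2\iint\Delta(s,s')\,{:}\xi(s)^{q-1}{:}\;{:}\xi(s')^{q-1}{:}\,ds\,ds'.$$
We claim that, uniformly in $n'$ and $u$,
$$|EW_u|\le C\varepsilon_n,\qquad\|W_u-EW_u\|_2\le Cn^{-\beta}=o(\varepsilon_n).\tag{5.4}$$
The first bound follows from (2.1), since $\int_0^1x^{-q\alpha}\min(1,(nx)^{-\beta})dx\le C\varepsilon_n$.

By the product formula, $W_u-EW_u$ is a fixed linear combination of the variables
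$$\iint\Delta\,(K_n+u\Delta)^{q-1-j}\,{:}\xi(s)^j\xi(s')^j{:}\,ds\,ds',\qquad1\le j\le q-1.$$
There is nothing to prove if $q=1$. Otherwise put $x=(q-j)\alpha+\beta$ and $y=j\alpha$. Then $x,y<1$ and $x+y<1+\alpha<3/2$. By (2.1), the deterministic factor is at most $Cn^{-\beta}k_x(s-s')$ in absolute value. With $K_{il}=K(s_i,s_l)$, the covariance of the Wick products at $(s_1,s_2)$ and $(s_3,s_4)$ is bounded by
$$C\sum_{i=0}^j(K_{13}K_{24})^i(K_{14}K_{23})^{j-i}\le C\big[(K_{13}K_{24})^j+(K_{14}K_{23})^j\big].$$
So the variance is at most $Cn^{-2\beta}\|k_x*k_y\|_2^2$, and (2.2) proves (5.4).

For (b), integrate (5.3), apply Lemma 4.2 and let $n'\to\infty$. This gives $|T_1|\le C\varepsilon_ne^{-c\Lambda}$.

For (a), formula (5.3) applied to $\phi''$ gives $|E\phi''(U_u)-E\phi''(U_1)|\le C\varepsilon_n\|\phi^{(4)}\|_\infty$. Applied to $x^2$, it gives $\int_0^1EW_u\,du=EZ_{n'}^2-EZ_n^2$. Integrating (5.3), using (5.4) and letting $n'\to\infty$, we obtain
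$$T_1=\tfrac12d_nE\phi''(Z)+O\big(n^{-\beta}\|\phi''\|_\infty+\varepsilon_n^2\|\phi^{(4)}\|_\infty\big).$$
For a tame sequence the error is $o(\varepsilon_n)$.

**Step 2: the term $T_2$.** If $q$ is even and $j$ is odd, then $E[H_j(X_k)\phi'(Z_n)]=0$ by the symmetry $X\mapsto-X$. So only the indices $j\ge\ell$ contribute, and $T_2=0$ if $\ell=\infty$.

Suppose $\ell<\infty$. Integrating by parts $i\le j$ times gives
$$E[H_j(X_{\lceil ns\rceil})\phi'(Z_n)]=n^{-i\alpha/2}E\Big[H_{j-i}(X_{\lceil ns\rceil})\,\partial_z^i\phi'(Z_n^{s,z})\big|_{z=0}\Big].$$
Use $i=\ell$ when $j=\ell$, and $i=\ell+1$ when $j>\ell$. The series $\tilde G=\sum_{j>\ell}c_jH_{j-\ell-1}$ converges in Gaussian $L^2$. Since $n^{-h}\sum_k=n^{q\alpha/2}\int_0^1ds$, we get
$$\begin{aligned}T_2={}&c_\ell a_n\int_0^1E\Big[\partial_z^\ell\phi'(Z_n^{s,z})\big|_{z=0}\Big]ds\\&+a_nn^{-\alpha/2}\int_0^1E\Big[\tilde G(X_{\lceil ns\rceil})\,\partial_z^{\ell+1}\phi'(Z_n^{s,z})\big|_{z=0}\Big]ds.\end{aligned}$$

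For (b), formula (4.4) and Lemma 4.2 with $u=0$ give $|T_2|\le Ca_ne^{-c\Lambda}$.

For (a), the second line is $O(a_nn^{-\alpha/2})$. In the first line use (4.5), (5.2), dominated convergence in $s$, and (4.6). The result is $T_2=c_\ell a_n\int\phi_n'p_1+o(a_n)$.

**Step 3: the term $T_3$ in (b).** Taylor's formula gives
$$\phi(F_n)-\phi(Z_n)-R_n\phi'(Z_n)=R_n^2\int_0^1(1-u)\,\phi''(Z_n+uR_n)\,du.\tag{5.5}$$
Use (3.2) with the blocks of Section 4. Write $R_n=\sum_{i=0}^NR^{(i)}$, where $R^{(i)}$ is the contribution of $B_i$ and $R^{(0)}$ that of the remaining indices. By (2.4), $\|R^{(i)}\|_2^2\le Cw_n$.

Call a block $i\ge1$ *bad* if $\Lambda E[|R^{(i)}|\mid X']>1/M$. This event depends only on $X'|_{B_i}$. By Chebyshev's inequality and (4.1), its probability is at most
$$M^2\Lambda^2(b/n)^{2h}v_b\le Cv_b\le Cb^{-2\delta}$$
for some fixed $\delta>0$. If $\Lambda\le s_0n^h$, then $b\ge(\Lambda_0/s_0)^{1/h}$. Fix $s_0\le\Lambda_0$ so small that this forces $b\ge2$ and makes the probability at most $b^{-\delta}/4$.

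Let $\Omega$ be the event that fewer than $N/2$ blocks are bad. Fix $N_0\ge1$ such that $2^{\delta c_0N^\alpha-8}\ge(N+1)^8$ for all $N\ge N_0$.

If $N<N_0$, then $\Lambda\le C$, and (5.5) gives $|T_3|\le Cw_n$, which suffices. If $N\ge N_0$, Lemma 3.2 gives
$$P(\Omega^c)\le b^{-\delta c_0N^\alpha}\le\big((N+1)b\big)^{-8}\le n^{-8}.$$
The left side of (5.5) is at most $C\Lambda|R_n|$ in absolute value. By Cauchy–Schwarz, $\Omega^c$ therefore contributes at most $Cn^{-3}$ to $T_3$.

On $\Omega$, condition on $X'$. Then $Z_n+uR_n$ is a constant plus the independent summands $Q_i(\eta_i)+uR^{(i)}$. Lemma 4.1 applies to each block that is not bad. Expand $R_n^2=\sum_{i,j}R^{(i)}R^{(j)}$. In the $(i,j)$ term, integrate first over the blocks that are not bad and differ from $i$ and $j$. There are at least $N/2-2$ of them. So $\Omega$ contributes at most
$$2^{2-N/2}\|\phi''\|_\infty\sum_{i,j}E|R^{(i)}R^{(j)}|\le C2^{-N/2}\Lambda^2(N+1)^2w_n\le Cw_ne^{-c\Lambda}.$$
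This completes the proof of (b).

**Step 4: the term $T_3$ in (a).** We may assume $m<\infty$. For $j\ge m$ put
$$Y_j=w_n^{-1/2}n^{-h}\sum_{k=1}^nH_j(X_k).$$
By (2.4), the series $w_n^{-1/2}R_n=\sum_{j\ge m}c_jY_j$ converges in $L^2$ uniformly in $n$. Each partial sum is bounded in $L^4$, so $R_n^2/w_n$ is uniformly integrable. Since $R_n\to0$ in probability, (5.5) gives
$$\big|T_3-\tfrac12E[R_n^2\phi_n''(Z_n)]\big|\le CE[R_n^2\min(1,|R_n|)]=o(w_n).$$
It remains to prove
$$E[R_n^2\phi_n''(Z_n)]=v_n\int\phi_n''p_2+o(w_n).\tag{5.6}$$

If $m\alpha<1$, then $w_n^{-1/2}R_n-c_mJ_{n,m}(1)\to0$ in $L^2$, because $\varepsilon_n\sum_{|k|<n}|\rho(k)|^{m+1}=o(w_n)$. So (5.6) follows from (2.3) and (5.2).

Suppose $m\alpha\ge1$. By the Breuer–Major theorem, including its critical case [6], each $Y_j$ has convergent variance and a Gaussian limit, possibly degenerate. By the fourth moment theorem, its kernel $g_j$ satisfies $\|g_j\otimes_rg_j\|\to0$ for $0<r<j$. For a symmetric kernel $g$ of order $i<j$ and $1\le r\le i$,
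$$\|g_j\otimes_rg\|^2=\langle g_j\otimes_{j-r}g_j,\ g\otimes_{i-r}g\rangle\le\|g_j\otimes_{j-r}g_j\|\,\|g\|^2.$$
Let $D$ be the Malliavin derivative. For $m\le i\le j$, the product formula now gives, in $L^2$,
$$\langle DY_j,DZ_n\rangle\to0,\qquad j^{-1}\langle DY_j,DY_i\rangle-E[Y_jY_i]\to0.$$
Integration by parts yields
$$\begin{aligned}E[Y_jY_i\phi_n''(Z_n)]&=j^{-1}E[\langle DY_j,DY_i\rangle\phi_n''(Z_n)]+j^{-1}E[Y_i\phi_n'''(Z_n)\langle DY_j,DZ_n\rangle]\\&=E[Y_jY_i]\,E\phi_n''(Z)+o(1).\end{aligned}$$
Summing over $i$ and $j$, and using the uniform $L^2$ convergence of the series, proves (5.6) with $p_2=p$. ∎

## 6. Proofs of Theorems 1–3

Fix an even Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$ and $\hat\chi=0$ outside $[-2,2]$. Put $\chi_\Lambda(x)=\Lambda\chi(\Lambda x)$. For large $n$, let $L$ be the largest power of two not exceeding $s_0n^h$. We claim that
$$\|\mathcal E_n*\chi_L\|_1=o(r_n),\qquad\int_{|t|\le s_0n^h}|\widehat{\mathcal E_n}(t)|\,dt=o(r_n).\tag{6.1}$$

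Let $g_n$ be any Borel functions with $|g_n|\le1$. For fixed $J$ and large $n$,
$$g_n*\chi_L=g_n*\chi_{2^J}+\sum_{2^J<2^j\le L}g_n*(\chi_{2^j}-\chi_{2^{j-1}}).$$
The first term is tame. The $j$-th summand lies in $\mathcal B_{2^j}$ and is bounded by $2\|\chi\|_1$. Since $r_n\ge c/n$, Proposition 5.1 gives
$$\limsup_nr_n^{-1}|\mathcal E_n(g_n*\chi_L)|\le C\sum_{j>J}e^{-c2^j}.$$
Letting $J\to\infty$ proves the first claim.

For the second, Proposition 5.1(a) gives $\sup_{|t|\le A}|\widehat{\mathcal E_n}(t)|=o(r_n)$ for each $A\ge1$. Part (b) bounds the rest of the integral by $Cr_ne^{-cA}+Cn^{-2}$. Let $A\to\infty$.

**Proof of Theorem 1.** Let $\mathcal F_n(x)=\mathcal E_n((-\infty,x])$. Let $\mathsf k_L$ be the Fejér probability density with Fourier transform $(1-|t|/L)_+$. The smoothing lemma [10, XVI.3, Lemma 1] states that
$$\|\mathcal F_n\|_\infty\le2\|\mathcal F_n*\mathsf k_L\|_\infty+\frac{24}{\pi L}\|p+\Psi_n'\|_\infty.$$
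Since $\mathsf k_L=\mathsf k_L*\chi_L$, the first term is $o(r_n)$ by (6.1). The second is $O(n^{-h})$, which is $o(\varepsilon_n)$ because $h>1-q\alpha$. This proves the expansion.

Lemma 4.3 gives (1.2). By Lemma 2.1, $a_n+|v_n+d_n|$ is $o(r_n)$ if $G$ is exceptional and is comparable to $r_n$ otherwise. ∎

The other two theorems require control of frequencies beyond $s_0n^h$. For $k_0\ge1$, let $\nu_0$ be the law of $\sum_{k=1}^{k_0}G(\theta\eta_k/\sqrt2)$. It has the same null sets as $\mu^{*k_0}$, since nondegenerate Gaussian measures on $\mathbb R^{k_0}$ are equivalent.

**Lemma 6.1.** Fix $k_0$ and a probability measure $\nu\le C\nu_0$. There are $c_1>0$ and subprobability measures $\pi_n,\pi_n'$ such that
$$\mathcal L(S_n)=\nu^{*j_n}*\pi_n+\pi_n',\qquad j_n=\lfloor c_1n\rfloor,\qquad\|\pi_n'\|_1\le Ce^{-cn^\alpha}.$$

*Proof.* Use (3.2) with singleton blocks, so that $X_k=X_k'+\theta\eta_k$. Form $N=\lfloor n/k_0\rfloor$ consecutive groups of $k_0$ indices. Call a group *good* if $|X_k'|\le A$ throughout it. Choose $A$ so that each group is good with probability at least $7/8$. By Lemma 3.2, at least $N/2$ groups are good outside an event of probability at most $2^{-c_0N^\alpha}$.

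Given $X'$, the sums of $G(X_k)$ over the groups are independent. We have
$$e^{-|x-x'|^2/(2\theta^2)}\ge e^{-|x'|^2/\theta^2}e^{-|x|^2/\theta^2}.$$
Hence the conditional law of the sum over a good group dominates $c\nu_0$, and therefore dominates $\delta\nu$ for a fixed $\delta\in(0,1)$.

Each such sum can thus be sampled by tossing a coin with success probability $\delta$, and drawing from $\nu$ on success. By Hoeffding's inequality, for small $c_1$ there are at least $j_n$ successes outside a further event of probability $Ce^{-cn}$. Given $X'$ and the coins, the law of $S_n$ then has $\nu^{*j_n}$ as a convolution factor. Averaging proves the lemma. ∎

**Proof of Theorem 2.** The matrix $\Sigma$ is nondegenerate, so $\mathcal L(S_n)$ is equivalent to $\mu^{*n}$. Since $Z$ has a density, this proves the first assertion.

Suppose that $\mu^{*k_0}$ is not singular. Then neither is $\nu_0$, so we can choose $\nu\le C\nu_0$ with a bounded, compactly supported density. Thus $\hat\nu\in L^2$, the derivative $\hat\nu'$ is bounded, and $|\hat\nu(s)|\le\varrho<1$ for $|s|\ge s_0/2$.

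Put $\sigma=Ln^{-h}\in(s_0/2,s_0]$ and $g=\nu^{*j_n}-\nu^{*j_n}*\chi_\sigma$. Then $\hat g=\hat\nu^{j_n}(1-\hat\chi_\sigma)$ vanishes on $[-\sigma,\sigma]$. By Cauchy–Schwarz and Plancherel,
$$\|g\|_1\le C(\|\hat g\|_2+\|\hat g'\|_2)\le Cj_n\varrho^{\,j_n-2}.$$
Lemma 6.1 and rescaling give
$$\|\mathcal L(F_n)-\mathcal L(F_n)*\chi_L\|_1\le Ce^{-cn^\alpha}.$$
The functions $p+\Psi_n'$ are bounded in Schwartz space, so convolution with $\chi_L$ changes them by $O(1/L)=o(r_n)$ in $L^1$. With (6.1), we obtain $\|\mathcal E_n\|_1=o(r_n)$. The order of the distance follows from (1.2) and Lemma 2.1. ∎

**Proof of the Corollary.** Here $m=\ell=\infty$, the measure $\mu$ is absolutely continuous, and $\Psi_n=\frac12d_np'$. For fractional Gaussian noise,
$$\rho(k)=\kappa\int_0^1\!\!\int_0^1|k+x-y|^{-\alpha}dx\,dy.$$
Since $q\ge2$, Jensen's inequality shows that every $\delta_k$ in (2.5) is strictly negative. Thus $\tau=q!\sum_k\delta_k<0$ and $d_n\sim\tau n^{2q-1-2qH}$. Apply Theorems 1 and 2. ∎

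**Proof of Theorem 3.** Take $k_0=1$ and $\nu=\nu_0$ in Lemma 6.1. Since $\nu$ and $\mu$ are equivalent, $|\hat\nu(s)|=1$ exactly when $|\hat\mu(s)|=1$. So on every compact set on which $|\hat\mu|<1$,
$$|Ee^{isS_n}|\le Ce^{-cn^\alpha}.\tag{6.2}$$

(a) Decrease $s_0$ if necessary so that $s_0\le\pi/d_0$. Fourier inversion gives
$$\frac{n^h}{d_0}P(S_n=x)=\frac1{2\pi}\int_{|t|\le\pi n^h/d_0}e^{-itxn^{-h}}Ee^{itF_n}\,dt.$$
Subtract the inversion formula for $p+\Psi_n'$. Use (6.1) for $|t|\le s_0n^h$. For larger $|t|$, use (6.2) and the uniform Schwartz bounds on $p+\Psi_n'$.

(b) Let $g$ be continuous and integrable, with $\hat g$ compactly supported. By (6.1) and (6.2), uniformly in $x$,
$$n^hEg(S_n-x)=\frac1{2\pi}\int\hat g(-tn^{-h})\,e^{-itxn^{-h}}Ee^{itF_n}\,dt=p(n^{-h}x)\int g+o(1).$$
For every $\epsilon>0$, the Beurling–Selberg construction [21] gives two such functions with $g_-\le1_I\le g_+$ and $\int(g_+-g_-)<\epsilon$. Since $p$ is bounded, the result follows. ∎

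## 7. Proof of Theorem 4

Up to a constant factor, the process is the limit in finite-dimensional distributions of $n^{-h}\sum_{i\le nt}H_q(X_i)$, where $X$ is fractional Gaussian noise with $\alpha=2(1-h)/q$. By self-similarity we may assume $t_k\le1$.

For each $j$ with $u_j\ne0$, place in $(nt_{j-1},nt_j]$ as many disjoint blocks of length $\lceil n(\Lambda_0/|u_j|)^{1/h}\rceil$ as possible. For large $n$, their number satisfies
$$N_j\ge(t_j-t_{j-1})(|u_j|/\Lambda_0)^{1/h}-2.$$
Lemma 3.1(a) allows unequal lengths, so (3.2) applies to all these blocks at once. Given $X'$, the characteristic function of the discrete increments factorizes over the blocks. By (4.2) and Lemma 4.1 with $\phi(x)=e^{iu_jx}$, each factor has modulus at most $1/2$. This gives the bound $2^{-\sum_jN_j}$. Letting $n\to\infty$ proves (1.3).

Since $1/h>1$, the inversion integral for the density of the increments converges locally uniformly on $\mathbb C^k$, so the density is entire. Integrating (1.3) over $u$ gives the stated bound.

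For the local time $\mathsf L(x,I)$ we use Berman's Fourier method [11, §§21, 25–26]. For an interval $I\subset[0,1]$ and $0\le\lambda<1$, set
$$\mathcal I_k(I,\lambda)=\int_{I^k}\int_{\mathbb R^k}\prod_j|y_j|^\lambda\,\big|Ee^{i\sum_jy_jZ(t_j)}\big|\,dy\,dt.$$
When these integrals are finite, the local time exists and, for even $k$, satisfies
$$E\,\mathsf L(x,I)^k\le C_k\,\mathcal I_k(I,0),\qquad E|\mathsf L(x,I)-\mathsf L(x',I)|^k\le C_k|x-x'|^{k\lambda}\,\mathcal I_k(I,\lambda).$$

Order the times and substitute $y_j=u_j-u_{j+1}$, with $u_{k+1}=0$. Then $\prod_j|y_j|^\lambda\le\prod_j(1+|u_j|)^{2\lambda}$. If $h'=h(1+2\lambda)<1$, (1.3) gives
$$\mathcal I_k(I,\lambda)\le C_k\int_{\{t\in I^k:\ t_1<\dots<t_k\}}\prod_j(t_j-t_{j-1})^{-h'}dt\le C_k|I|^{k(1-h')}.$$
Take $\lambda>0$ small and $k$ large. Kolmogorov's criterion gives a jointly continuous version of $(x,t)\mapsto\mathsf L(x,[0,t])$ for $t\le1$, and self-similarity extends it to all $t$. ∎

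## References

1. V. Anh, N. Leonenko, A. Olenko, On the rate of convergence to Rosenblatt-type distribution, *J. Math. Anal. Appl.* 425 (2015).
2. V. Anh, N. Leonenko, A. Olenko, V. Vaskovych, On rate of convergence in non-central limit theorems, *Bernoulli* 25 (2019).
3. S. Bai, M. S. Taqqu, Multivariate limit theorems in the context of long-range dependence, *J. Time Series Anal.* 34 (2013).
4. S. Bourguin, C. Tudor, Berry–Esséen bounds for long memory moving averages via Stein's method and Malliavin calculus, arXiv:1009.1217.
5. J.-C. Breton, I. Nourdin, Error bounds on the non-normal approximation of Hermite power variations of fractional Brownian motion, *Electron. Commun. Probab.* 13 (2008).
6. P. Breuer, P. Major, Central limit theorems for non-linear functionals of Gaussian fields, *J. Multivariate Anal.* 13 (1983).
7. W.-K. Chen, N. Dafnis, G. Paouris, Improved Hölder and reverse Hölder inequalities for Gaussian random vectors, *Adv. Math.* 280 (2015).
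8. Yu. Davydov, M. Lifshits, N. Smorodina, *Local Properties of Distributions of Stochastic Functionals*, AMS, 1998.
9. R. L. Dobrushin, P. Major, Non-central limit theorems for non-linear functionals of Gaussian fields, *Z. Wahrsch. Verw. Gebiete* 50 (1979).
10. W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed., Wiley, 1971.
11. D. Geman, J. Horowitz, Occupation densities, *Ann. Probab.* 8 (1980).
12. G. Kerchev, I. Nourdin, E. Saksman, L. Viitasaari, Local times and sample path properties of the Rosenblatt process, arXiv:2005.04032.
13. E. Kosov, A. Zhukova, Estimates of the total variation distance between laws of Sobolev mappings on Gaussian spaces, arXiv:2607.25645.
14. L. Loosveldt, Y. Nachit, I. Nourdin, C. Tudor, Absolute continuity of finite-dimensional distributions of Hermite processes via Malliavin calculus, arXiv:2509.21169.
15. E. Moldavskaya, Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals, arXiv:2609.13320.
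16. I. Nourdin, D. Nualart, G. Peccati, The Breuer–Major theorem in total variation: improved rates under minimal regularity, arXiv:1907.05230.
17. I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.
18. I. Nourdin, G. Peccati, The optimal fourth moment theorem, *Proc. Amer. Math. Soc.* 143 (2015).
19. I. Nourdin, G. Poly, Convergence in total variation on Wiener chaos, *Stochastic Process. Appl.* 123 (2013).
20. M. S. Taqqu, Convergence of integrated processes of arbitrary Hermite rank, *Z. Wahrsch. Verw. Gebiete* 50 (1979).
21. J. D. Vaaler, Some extremal functions in Fourier analysis, *Bull. Amer. Math. Soc.* 12 (1985).
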